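# The Sharp Energy Barrier for Vortex Entry at the Surface of a Bose-Einstein Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the barrier to vortex entry in a large rotating three-dimensional condensate, optimizing over all paths of the Gross-Pitaevskii functional. Between the thermodynamic critical frequency and the surface-mode frequency $\Omega_s$, we prove that the barrier is asymptotically $(9\hbar^2\omega_0^2/16maR_{\rm TF}\Omega^2)\ln^3(\Omega_s/\Omega)$. This is lower than the straight-vortex barrier by an unbounded factor. The formula holds in any axially symmetric harmonic trap. For a spherical trap we also show that every optimal path crosses the barrier through a vortex half-ring, and that the barrier vanishes exactly at the Landau frequency.

## I. INTRODUCTION

Quantized vortices are routinely produced in trapped condensates by rotating the trap or the thermal cloud [1–3]. A vortex lowers the rotating-frame energy once the rotation frequency $\Omega$ exceeds $\Omega_v\simeq(5\hbar/2mR_{\rm TF}^2)\ln(R_{\rm TF}/\xi_0)$, where $R_{\rm TF}$ is the Thomas-Fermi radius and $\xi_0$ the central healing length [4]. The observed thresholds are higher, because the vortex has to cross an energy barrier near the surface.

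For a straight vortex, the Thomas-Fermi approximation gives a barrier proportional to $\Omega^{-3/2}$ that never vanishes [5,6]. The end of metastability has instead been attributed to surface modes [7]. Anglin computed their Landau velocity at a planar surface [8]. He also treated a straight vortex by matched asymptotics and argued that the barrier disappears at that velocity, although his expansion does not cover vortices within the surface layer [9]. Al Khawaja studied this layer with a straight-vortex trial function and obtained estimates of the barrier and of the entry frequency [10].

Bending of the vortex has also been considered. Rings are the classical critical nuclei of a uniform superflow [11], half-rings were suggested for trapped gases in Ref. [12], and bent saddle points of a reduced energy were found in Ref. [13]. Closest to our work, Aftalion and Jerrard [14] proved an isoperimetric inequality for the reduced energy of a single line with a fixed core logarithm. Within that model it implies a lower bound proportional to $\Omega^{-2}$, whose coefficient is $2/9$ of the half-ring value. The model has been derived rigorously for $\Omega$ of the order of $\Omega_v$ [15], where the vortex is as large as the cloud.

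Here we work with the full functional and assume nothing about the wave function. Any number of vortices, surface waves, and vortices in the dilute exterior are allowed. Our main result is that the barrier is asymptotically

$$
\frac{9}{16}\,\frac{\hbar^2}{maR_{\rm TF}}\Big(\frac{\omega_0}{\Omega}\Big)^2\ln^3\frac{\Omega_s}{\Omega}
\qquad\text{for}\quad \Omega_v\ll\Omega\ll\Omega_s\equiv\Big(\frac{\hbar\omega_0}{\mu}\Big)^{1/3}\omega_0 . \tag{1}
$$

Here $a$ is the scattering length, $\omega_0$ the radial trap frequency, and $\mu$ the chemical potential. We also identify the critical nucleus, and prove that the entry frequency of a large spherical condensate is given by the planar problem of Ref. [8].

Section II defines the functional and the barrier. Section III gives an upper bound. Section IV proves the matching lower bound and locates the critical frequency, and Sec. V discusses the results. Auxiliary estimates and nonspherical traps are treated in the appendices.

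## II. ENERGY FUNCTIONAL OF A ROTATING CONDENSATE

We take a spherical trap, with $\mu=m\omega_0^2R_{\rm TF}^2/2$ and $a_0=\sqrt{\hbar/m\omega_0}$. Lengths are measured in units of the surface thickness $\delta=(a_0/2R_{\rm TF})^{1/3}a_0$, densities in units of $1/8\pi a\delta^2$, and energies in units of $\hbar^2/16\pi ma\delta$. Two parameters remain,

$$
R=R_{\rm TF}/\delta,\qquad v=m\delta R_{\rm TF}\Omega/\hbar=\Omega/\Omega_s . \tag{2}
$$

Throughout, $R$ is large, and $c,C$ are positive constants independent of $R$, $v$ and the state. We use cylindrical coordinates $(r,\phi,z)$, and write $t=|\mathbf x|$ and $f_+=\max(f,0)$.

Without rotation the functional is

$$
H[\psi]=\int\Big(|\nabla\psi|^2-s|\psi|^2+\tfrac12|\psi|^4\Big)d^3x,\qquad s=\frac{R^2-t^2}{2R}, \tag{3}
$$

on the space $\Sigma$ of functions with $\psi,\nabla\psi,t\psi\in L^2$. Near the surface, $s$ is the depth. The positive minimizer $\eta$ is unique and radial, and it obeys $\nabla^2\eta=(\rho-s)\eta$ with $\rho=\eta^2$. Setting $\psi=\eta u$ and using this equation gives the exact splitting [16]

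$$
E[u]\equiv H[\psi]-H[\eta]=\int\Big(\rho|\nabla u|^2+\tfrac12\rho^2(1-|u|^2)^2\Big)d^3x . \tag{4}
$$

The excess energy in the rotating frame is

$$
G=E-\frac{2v}{R}L,\qquad L=\int\rho\,r\,j_\phi\,d^3x,\qquad \mathbf j={\rm Im}(u^*\nabla u). \tag{5}
$$

We define the barrier as

$$
B=\inf_{\rm paths}\ \max_{\rm path}\,G . \tag{6}
$$

The paths are continuous in $\Sigma$, conserve $\int|\psi|^2$, start at $\eta$, and end at any state with $G<0$.

We need three properties of the exact density, which are proved in Appendix A:

$$
|\rho-s_+|\le11,\qquad \rho\ge c(1+s_+)\ \ (s\ge-2),\qquad \rho(s')\le\rho(s)e^{s'-s}\ \ (s'\le s\le-1). \tag{7}
$$

## III. ENERGY OF A VORTEX HALF-RING AT THE SURFACE

We place a ring of radius $b\le R/6$ in the plane $x_2=0$, centered at $\mathbf x_0=(R,0,0)$. With $\mathbf y=(\mathbf x-\mathbf x_0)/b$, let

$$
u_b=\min(1,|\zeta|/\varepsilon)\,e^{-i\chi(\mathbf y)\arg\zeta},\qquad \zeta=\sqrt{y_1^2+y_3^2}-1+iy_2,\qquad \varepsilon=(b+2)^{-3/2}. \tag{8}
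$$

Here $\arg\zeta\in(-\pi,\pi]$, and the smooth cutoff $\chi$ equals 1 for $|\mathbf y|\le2$ and 0 for $|\mathbf y|\ge3$. The phase jumps by $2\pi$ across the disc spanning the ring, so $u_b$ is continuous. The family $\eta u_b$ is continuous in $\Sigma$ and tends to $\eta$ as $b\to0$.

Since $s\le R-x_1$, we have $\rho\le b(-y_1)_++9$. The integral of $(-y_1)_+$ around the unit circle is 2. Near the ring and outside its core, $|\nabla_yu_b|=1/|\zeta|$, where $|\zeta|$ is the distance to the ring. Hence $\int(-y_1)_+|\nabla_yu_b|^2d^3y\le4\pi\ln(1/\varepsilon)+C$. The interaction term is at most $C(b+1)^2b^3\varepsilon^2\le Cb^2$. Thus

$$
E[u_b]\le6\pi b^2\ln(b+2)+C(b+b^2). \tag{9}
$$

In $L$, replacing $|u_b|$ by 1 costs at most $CR(b+1)b^2\varepsilon\le CRb^2$. The phase winds once along those circles around the $z$ axis that pierce the disc, and does not wind along the others. What remains is therefore $2\pi\int_{\rm disc}\rho\,r\,dr\,dz$. On the disc, $r\ge R-b$ and $\rho\ge(R-r)_+-b^2/2R-11$, so

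$$
L[u_b]\ge\frac{4\pi}{3}Rb^3-C(Rb^2+b^4). \tag{10}
$$

To restore the number of atoms we multiply $u$ by $\sqrt{1+g}$. This changes $G$ by

$$
g\Big[\int\rho|\nabla u|^2-\frac{2v}{R}L-\int\rho^2|u|^2(1-|u|^2)\Big]+\frac{g^2}{2}\int\rho^2|u|^4 . \tag{11}
$$

The core removes at most $Cb$ from $\int\rho\ge cR^4$, so $0\le g\le Cb/R^4$. Since $\int\rho^2\le CR^5$, the change is at most $C(1+v)b/R$. Along the normalized path, then,

$$
G\le6\pi b^2\ln(b+2)-\frac{8\pi}{3}vb^3\Big(1-\frac{Cb}{R}\Big)+C(1+v)(b+b^2). \tag{12}
$$

## IV. STABILITY ANALYSIS

### A. The largest angular momentum at a given energy

We now show that, to leading order, no state carries more angular momentum than a half-ring of the same energy. The idea is that $L$ measures a weighted area in the $(r,z)$ half-plane, while $E$ controls the corresponding perimeter. By density we may take $u$ smooth and compactly supported.

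*Removing the surface layer.* Let $h_0\le h\le R/4$, with $h_0$ a large constant, and put

$$
R_1=R-h,\qquad \sigma=\frac{(R_1^2-t^2)_+}{2R_1},\qquad \lambda=\frac h{20},\qquad e=|\nabla u|^2+\frac h8(1-|u|^2)^2 . \tag{13}
$$

Where $\sigma>0$ we have $h/2\le s-\sigma\le h$. By Eq. (7), $\rho\ge\sigma(\mathbf x)+h/4$ within a distance $\lambda$ of any such point $\mathbf x$. Consequently

$$
\int\sigma(\mathbf x)\,e(\mathbf x+\mathbf y)\,d^3x\le E\qquad\text{for all }|\mathbf y|\le\lambda . \tag{14}
$$

We treat the remainder $\rho-\sigma$ with a stream function, adapting an argument of Ref. [17]. Let

$$
\Xi=\int_r^\infty(\rho-\sigma)\,r'dr'=R\int_{-\infty}^s(\rho-\sigma)\,ds' .
$$

Since $|\rho-\sigma|\le Ch$, Eq. (7) gives $|\Xi|\le CRh\rho$ everywhere, including the exterior. Integration by parts and $|(\nabla\times\mathbf j)_z|\le|\nabla u|^2$ give

$$
\Big|\int(\rho-\sigma)\,rj_\phi\,d^3x\Big|=\Big|\int\Xi\,(\nabla\times\mathbf j)_z\,d^3x\Big|\le CRhE .
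$$

*The winding number.* In the spirit of Ref. [18], define $\mathbf J=\mathbf j/\max(|u|^2,\frac14)$ and $\boldsymbol\omega=\nabla\times\mathbf J$. Where $|u|>\frac12$, $\mathbf J$ is the phase gradient and $\boldsymbol\omega=0$. In general,

$$
|\mathbf J|\le2|\nabla u|,\qquad|\boldsymbol\omega|\le4|\nabla u|^2,\qquad|\mathbf j-\mathbf J|\le2\big|1-|u|^2\big||\nabla u|\le e .
$$

Let $n(r,z)=(2\pi)^{-1}\oint\mathbf J\cdot d\mathbf l$, taken around the circle with given $r$ and $z$. Writing $dA=dr\,dz$ and using Eq. (14), we obtain

$$
L\le2\pi\int\sigma\,r\,n\,dA+CRhE. \tag{15}
$$

Let $n_*$ be the integer nearest to $n$. We claim that $|n-n_*|\le C\oint e\,dl$. If $|u|\ge\frac12$ on the circle, $n$ is an integer. Otherwise, take an arc of length $\min(r,1)$ starting at a point where $|u|<\frac12$. Either $|u|\le\frac34$ along the arc, or $|u|$ changes by $\frac14$ on it. In both cases $\oint e\,dl\ge c\min(r,1)$. This proves the claim for $r\ge1$. For $r<1$ it follows from $|n-n_*|\le|n|\le r+\oint e\,dl$.

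*The perimeter.* In Appendix B we construct a smooth probability kernel $K$, supported in the ball of radius $\lambda$, such that

$$
|K*\boldsymbol\omega|\le\frac{\bar e}{\Lambda_h},\qquad\Lambda_h=\tfrac32\ln h-C\ln\ln h . \tag{16}
$$

Here $\bar e(\mathbf x)$ is the average of $e$ over the ball of radius $\lambda$ about $\mathbf x$.

Let $n_\lambda$ be defined like $n$, with $K*\mathbf J$ in place of $\mathbf J$. Stokes' theorem gives $|\nabla n_\lambda|\le(2\pi)^{-1}\oint|K*\boldsymbol\omega|\,dl$. It also shows that translating a circle by $\mathbf y$ changes the circulation of $\mathbf J$ by at most $4|\mathbf y|\int_0^1d\tau\oint e(\mathbf x+\tau\mathbf y)\,dl$. With Eq. (14) and the claim above, we conclude that

$$
P\equiv\int\sigma|\nabla n_\lambda|\,dA\le\frac{E}{2\pi\Lambda_h},\qquad\int\sigma\big(|n-n_*|+|n-n_\lambda|\big)dA\le ChE . \tag{17}
$$

*The isoperimetric step.* The sharp Sobolev inequality in three dimensions is $\|f\|_{3/2}\le(36\pi)^{-1/3}\|\nabla f\|_1$. For axially symmetric functions it becomes an inequality on a half-plane $X>0$,

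$$
\int X|f|^{3/2}\,dX\,dZ\le\frac23\Big(\frac12\int X|\nabla f|\,dX\,dZ\Big)^{3/2}, \tag{18}
$$

whose extremals are the indicator functions of half-discs [19].

We transfer it to the condensate by the conformal map $X+iZ=2R_1(R_1-p)/(R_1+p)$, with $p=r+iz$. The scale factor is $\kappa=4R_1^2/|R_1+p|^2$, and $X=\kappa\sigma$. On the half-disc $r\ge0$, $|p|\le R_1$, we have $1\le\kappa\le4$ and $|\nabla\ln\kappa|\le2/R_1$. Since $n_\lambda$ vanishes at $r=0$, we extend it by zero to $r<0$. Taking $f=n_\lambda/\kappa^2$ in Eq. (18) gives

$$
I\equiv\int\sigma|n_\lambda|^{3/2}dA\le\frac23\Big(\frac P2+\frac2{R_1}\int\sigma|n_\lambda|\,dA\Big)^{3/2}. \tag{19}
$$

Because $\sigma$ decreases with $r$, we have $\sigma|n_\lambda|\le\int_0^r\sigma|\partial_rn_\lambda|\,dr'$. Hence $\int\sigma|n_\lambda|\,dA\le R_1P$ and $I\le CP^{3/2}$.

Convexity of $|y|^{3/2}$ shows that, for any integer $k$ and real $y$,

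$$
|k|+\tfrac12(|k|-1)_+\le|y|^{3/2}+\tfrac32|k-y| . \tag{20}
$$

We apply this to $k=n_*$ and $y=n_\lambda$. Equations (15) and (17) then give

$$
\int\sigma|n_\lambda|\,dA\le I+ChE,\qquad L\le2\pi RI+CRhE . \tag{21}
$$

With $h=h_0$, it follows that every state satisfies

$$
L\le CR\,(E+E^{3/2}). \tag{22}
$$

Now suppose that $E\le6\pi b^2\ln b$ with $b_0\le b\le R$, where $b_0$ is a large constant, and choose $h=b/\ln^2b$. Then $hE\le Cb^3/\ln b$ and $P\le2b^2(1+C\ln\ln b/\ln b)$. By Eq. (21), $\int\sigma|n_\lambda|\,dA\le Cb^3$. Inserting these bounds into Eq. (19), we find that *every state with $E\le6\pi b^2\ln b$ satisfies*

$$
L\le\frac{4\pi}{3}Rb^3\,[1+C\theta(b)],\qquad\theta(b)=\frac{\ln\ln b}{\ln b}+\frac bR . \tag{23}
$$

By Eqs. (9) and (10), the coefficient $4\pi/3$ cannot be improved.

### B. Height of the barrier and shape of the nucleus

Let $b_v$ be the larger root of $vb=\frac32\ln b$. We assume that $v$ and $b_v/R$ are smaller than a fixed small constant. This is the range $\Omega_v\ll\Omega\ll\Omega_s$.

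For $b\le2b_v$, the right side of Eq. (12) is at most

$$
\Big(6\pi b^2-\frac{4\pi b^3}{b_v}\Big)\ln b_v+C\theta(b_v)\,b_v^2\ln b_v .
$$

The first term has its maximum $2\pi b_v^2\ln b_v$ at $b=b_v$. For $2b_v\le b\le cR$ the right side of Eq. (12) is negative, because $\ln(b+2)/b$ decreases. The path of Sec. III therefore bounds $B$ from above, and it carries the vortex to a depth $cR$ without meeting a second barrier.

For the lower bound, we first check that $G\ge0$ whenever $E\le6\pi b_v^2\ln b_v$. If $E\le6\pi b_0^2\ln b_0$, Eq. (22) gives $G\ge(1-Cv)E\ge0$. Otherwise $E=6\pi b^2\ln b$ with $b_0\le b\le b_v$. Then $vb\le\frac32\ln b$, and Eq. (23) gives

$$
G\ge2\pi b^2\ln b\,[1-C\theta(b)]>0 .
$$

Every path to $G<0$ must therefore cross the level $E=6\pi b_v^2\ln b_v$, where the last inequality holds with $b=b_v$. The two bounds agree, and *the barrier is*

$$
B=2\pi b_v^2\ln b_v\,[1+O(\theta(b_v))]=\frac{9\pi}{2}\,\frac{\ln^3(1/v)}{v^2}\,[1+O(\theta(b_v))]. \tag{24}
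$$

In physical units this is Eq. (1).

The argument also determines the nucleus. Let $v\to0$ and $b_v/R\to0$. *Every path with $\max G\le[1+o(1)]B$ contains a state for which*

$$
\int\sigma\,|n-1_{\mathcal D}|\,dA=o(b_v^3), \tag{25}
$$

*where $\mathcal D$ is a disc of radius $b_v$ centered on the surface, at a latitude tending to zero.* Here $\sigma$ is taken with $h=b_v/\ln^2b_v$. In this sense the nucleus is a singly quantized half-ring: the phase winds once along the circles that pass through a half-disc.

To prove this, take the state at the crossing just described. It saturates Eq. (23) up to a factor $1+o(1)$, and hence also each inequality leading to it. Use the measure $\sigma\,dA/b_v^3$, and let $\mathcal A=\{n_*\ge1\}$. Saturation of Eqs. (15) and (20) shows that $n$, $n_*$ and $n_\lambda$ differ from $1_{\mathcal A}$ by $o(1)$ in $L^1$. It also shows that the measure of $\mathcal A$ tends to $\frac23$, and that the mean of $r/R$ over $\mathcal A$ tends to 1. Since $I/b_v^3\to\frac23$, uniform convexity gives $n_\lambda-1_{\mathcal A}\to0$ in $L^{3/2}$.

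A function that asymptotically saturates the Sobolev inequality is close, in relative $L^{3/2}$ norm, to a multiple of the indicator of a ball [20]. By axial symmetry the ball can be centered on the axis. Thus $\kappa^{-2}1_{\mathcal A}$ is close to a multiple of the indicator of a half-disc in the $(X,Z)$ plane. Since $\frac1{16}\le\kappa^{-2}\le1$ on $\mathcal A$, the multiple is bounded away from zero. The half-disc therefore has radius $O(b_v)$ and agrees with the image of $\mathcal A$ up to measure $o(1)$. On this scale the conformal map is asymptotically a similarity. The measure of $\mathcal A$ fixes the radius, and $r/R\to1$ fixes the latitude, which proves Eq. (25).

### C. The critical frequency

Write $u=1+w$ with $w=\alpha+i\beta$. At fixed $R$ and $v$, we have $G=Q+O(\|\eta w\|_\Sigma^3)$, where

$$
Q=E_2-\frac{4v}R\int\rho\,\alpha\,\partial_\phi\beta\,d^3x,\qquad E_2=\int\big(\rho|\nabla w|^2+2\rho^2\alpha^2\big)d^3x .
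$$

We expand in spherical harmonics. For multipolarity $l$, the rotation term is largest at azimuthal number $l$. With $k=l/R$ and $\langle f\rangle=\int\rho f\,t^2dt$, define for radial amplitudes

$$
\frac1{v_c}=\sup_{l\ge1,\,\alpha,\,\beta}T,\qquad T=\frac{4k\langle\alpha\beta\rangle}{D},\qquad D=\Big\langle\alpha'^2+\beta'^2+\frac{l(l+1)}{t^2}(\alpha^2+\beta^2)+2\rho\alpha^2\Big\rangle . \tag{26}
$$

This is the variational form of the Landau criterion [7].

If $v<v_c$, then $Q\ge(1-v/v_c)E_2$. The operator $-\nabla^2+\rho-s$ has discrete spectrum, with the simple ground state $\eta$ at zero. Fixing the global phase by $\int\rho\beta=0$, we therefore have $E_2\ge c_R\|\eta w\|_\Sigma^2$ with $c_R>0$. Thus $G$ is nonnegative in a small neighborhood of the states $e^{i\varphi}\eta$ and has a positive lower bound on its boundary. If $v>v_c$, some $w$ has $Q<0$, and the normalized path $1+\tau w$ descends at once. Hence *$B>0$ for $v<v_c$, and $B=0$ for $v>v_c$.*

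Appendix C proves that *$v_c\to v_*\in(0,\infty)$ as $R\to\infty$*, where

$$
\frac1{v_*}=\sup_{k>0,\,\alpha,\,\beta}\frac{4k\int\rho_\infty\alpha\beta\,ds}{\int\rho_\infty[\alpha'^2+\beta'^2+k^2(\alpha^2+\beta^2)+2\rho_\infty\alpha^2]\,ds}. \tag{27}
$$

Here $\rho_\infty$ is the planar density profile, and $\alpha,\beta$ have compact support. The critical frequency is thus

$$
\Omega_c=[v_*+o(1)]\,2^{1/3}(a_0/R_{\rm TF})^{2/3}\,\omega_0 . \tag{28}
$$

An unstable surface mode does not by itself show that a vortex can reach the bulk. However, *for fixed $v>v_*$ and large $R$, there is a path with $G\le0$ throughout that brings a vortex to a depth $cR$.*

To construct it, choose $k,\alpha,\beta$ for which the ratio in Eq. (27) exceeds $1/v$. Let $w$ be the wave $\alpha\cos ky+i\beta\sin ky$, with $y=R\phi$, multiplied by a fixed, sufficiently wide cutoff in $y$ and $z$. Since $\rho\to\rho_\infty$ locally, there are $\tau_0,c_0>0$, independent of $R$, such that $G[1+\tau w]\le-c_0\tau^2$ for $0\le\tau\le\tau_0$.

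First grow $M$ disjoint rotated copies of this ripple in the half-space $x_1<0$. Then grow the ring of Sec. III in $x_1>0$. The energies add, because the supports are disjoint. By Eq. (12), the ring costs at most a constant depending only on $v$. By Eq. (11), normalization costs $O(\tau^2/R^3)$ in the first stage, and at most $C(1+v)$ in the second once $R$ is large. A sufficiently large fixed $M$ therefore keeps $G\le0$.

We can now compare with earlier work. The straight-vortex barrier of Ref. [6] is $\frac25N\hbar\Omega_v(3\Omega_v/5\Omega)^{3/2}$, where $N$ is the number of atoms. It exceeds Eq. (1) by a factor of at least $c(\Omega/\Omega_v)^{1/2}$. The reason is that a straight line at depth $b$ has a length of order $\sqrt{Rb}$, while the half-ring has length $\pi b$.

Equation (28) replaces the trial-function estimate of Ref. [10]. Its planar coefficient was evaluated numerically by Anglin, who found $v_*\approx1$ and good agreement with the thresholds measured in large condensates [8]. What we add on this point is the proof that the same number governs the trapped, nonlinear problem.

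## V. CONCLUSION

We have obtained matching upper and lower bounds on the barrier to vortex entry in the three-dimensional Gross-Pitaevskii theory. The lower bound follows from Eq. (23), a sharp inequality between energy and angular momentum that holds for every wave function. No combination of vortices and surface deformations can therefore reduce the barrier (1) at leading order. In a spherical trap the optimal nucleus is an equatorial half-ring, and the barrier vanishes at the frequency (28).

The relative error in Eq. (24) decreases only logarithmically, so the formula should not be expected to be numerically accurate in small condensates. Just below $\Omega_c$ we have shown that the barrier is positive, but have not determined its size. The results concern the energy landscape, and nucleation rates would require a model of the dissipation as well.

## APPENDIX A: THE VORTEX-FREE DENSITY

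Let $\eta_1$ and $\eta_2$ be a positive subsolution and supersolution of $\nabla^2\eta=(\eta^2-s)\eta$. Then

$$
\nabla\cdot[\eta_2^2\nabla(\eta_1/\eta_2)]\ge\eta_1\eta_2(\eta_1^2-\eta_2^2),
$$

so $\eta_1/\eta_2$ has no interior maximum greater than 1.

Consider the unit ball about $\mathbf x$, with radial coordinate $y$, and note that $|\nabla s_+|\le1$. The function $A/(1-y^2)$ is a supersolution for $A^2=s_+(\mathbf x)+9$. The function $A\sin(\pi y)/\pi y$ is a subsolution for $A^2=s(\mathbf x)-1-\pi^2>0$. This gives the first bound in Eq. (7). The second follows from Harnack's inequality in the layer $-2\le s\le12$, where $\rho-s$ is bounded.

For $s\le-1$ we have $\nabla^2e^{s/2}\le|s|e^{s/2}$ and $\nabla^2\eta\ge|s|\eta$. The maximum principle outside a sphere gives the third bound.

As a function of $s$, $\eta$ obeys $(1-2s/R)\eta''-3\eta'/R=(\eta^2-s)\eta$. By Eq. (7), subsequences converge locally to positive solutions of $\eta''=(\eta^2-s)\eta$, with $\eta\to0$ as $s\to-\infty$ and $\eta^2\sim s$ as $s\to+\infty$. There is exactly one such solution [21]. Its square is $\rho_\infty$, so $\rho\to\rho_\infty$ locally uniformly.

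## APPENDIX B: DETAILS OF THE VORTICITY ESTIMATE

Equation (16) is a local form of the Jacobian estimate of Jerrard and Soner [22]. We need it without an additive error, since it is integrated over a cloud much larger than the nucleus.

Rescale so that $\lambda=1$. Then $e=|\nabla u|^2+(1-|u|^2)^2/2\varepsilon^2$ with $\varepsilon=40h^{-3/2}$. Let $\Lambda=\ln(1/\varepsilon)$ and $V=4\pi/3$. Choose $K$ supported in the ball of radius $1-1/\Lambda$, with $0\le K\le(1+C/\Lambda)/V$ and $|\nabla K|\le C\Lambda$.

Slice the unit ball by planes normal to the vector $\int K\boldsymbol\omega$. On a slice $U$, put $M=\int_Ue$. It suffices to show that

$$
\Big|\int_UK\omega_\perp\Big|\le\frac{M}{V(\Lambda-C\ln\Lambda)} . \tag{B1}
$$

If $M\ge\Lambda^6$, integration by parts and $|\mathbf J|\le2|\nabla u|$ bound the left side by $C\Lambda\sqrt M\le CM/\Lambda^2$, which is enough.

Otherwise we use the vortex-ball theorem of Jerrard and Sandier, in the form of Theorem 4.1 of Ref. [23] with $\alpha=\frac12$ and no magnetic field. Let $U_\varepsilon$ be the set of points of $U$ farther than $\varepsilon$ from $\partial U$. Suppose that $\varepsilon$ is small, $M\le\varepsilon^{-1/2}$, and $C\varepsilon^{1/4}<r_0<1$. Then finitely many disjoint closed discs of total radius $r_0$ cover the points of $U_\varepsilon$ where $||u|-1|\ge\varepsilon^{1/8}$. Moreover, if the sum $d$ of the absolute degrees of $u$ on the discs contained in $U_\varepsilon$ is nonzero, then

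$$
M\ge2\pi d\,[\ln(r_0/d\varepsilon)-C],
$$

with $C$ universal.

Take $r_0=\Lambda^{-3}$. Every disc that meets the support of $K$ lies in $U_\varepsilon$, and $K\omega_\perp$ vanishes outside the discs. The flux of $\boldsymbol\omega$ through a disc in $U_\varepsilon$ is $2\pi$ times its degree. Thus $2\pi d\le4M<4\Lambda^6$, and the theorem gives $2\pi d\le M/(\Lambda-C\ln\Lambda)$. Since $K$ varies by at most $C/\Lambda^2$ on each disc,

$$
\Big|\int_UK\omega_\perp\Big|\le2\pi d\max K+\frac{CM}{\Lambda^2}.
$$

This proves Eq. (B1).

## APPENDIX C: THE PLANAR LIMIT

Compactly supported amplitudes, with $l$ the integer part of $kR$, give $\liminf1/v_c\ge1/v_*>0$. For the opposite inequality we first exclude small and large $k$.

The equation for $\eta$ implies $\langle f'^2\rangle\ge\langle(\rho-s)f^2\rangle$. Since $1+s\le C\rho$, this gives $\langle(1+\rho)\alpha^2\rangle\le CD$. By Eq. (7), $W(t)\equiv\int_t^\infty\rho(1+\rho)^{-1}t'dt'\le CR\rho$. Therefore

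$$
\Big\langle\frac{\beta^2}{1+\rho}\Big\rangle=\int W\,(t\beta^2)'\,dt\le\frac{CR}{l}\int\rho\,[t^2\beta'^2+l(l+1)\beta^2]\,dt\le\frac{CD}{k}.
$$

The Cauchy-Schwarz inequality now gives $T\le C\sqrt k$.

Treating $t\le2R$ and $t\ge2R$ separately, we also find

$$
\rho-s+\frac{k^2R^2}{t^2}\ge q\equiv\min(k^2/4,\,k\sqrt R)-11 .
$$

Hence $T\le2k/q$ whenever $q>0$. These two bounds show that $T$ is uniformly bounded, so $v_*>0$. They also show that, along a nearly maximizing sequence with $R\to\infty$, we may assume $k\to k_0\in(0,\infty)$. We may further take $\alpha,\beta\ge0$.

Choose cutoffs with $\chi_1^2+\chi_2^2+\chi_3^2=1$ and derivatives $O(1/S)$, supported in $s\le-S$, $|s|\le2S$ and $s\ge S$. The numerators of $T$ for the three pairs $(\chi_i\alpha,\chi_i\beta)$ add up exactly. The denominators add up to at most $(1+C/S^2k^2)D$.

In the first region $\rho-s\ge S$, so $T\le2k/S$. In the third, $D\ge k^2\langle\beta^2\rangle+2(S-11)\langle\alpha^2\rangle$, so $T\le\sqrt{2/(S-11)}$. In the second, Appendix A gives $T\le[1+o(1)]/v_*$. Letting $R\to\infty$ and then $S\to\infty$ yields $\limsup1/v_c\le1/v_*$.

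## APPENDIX D: AXIALLY SYMMETRIC TRAPS

Let $s=(R^2-r^2-\gamma^2z^2)/2R$ with $\gamma=\omega_z/\omega_0$ fixed, and let $R_{\rm TF}$ be the equatorial radius. Constants may now depend on $\gamma$. The first two bounds in Eq. (7) and all of Sec. III hold with new constants. In Sec. IV A we take $\sigma=(s-h)_+$ and $\lambda=ch$. Only two steps need a different proof.

The first is the exterior decay at fixed $z$, which enters the bound on $\Xi$. By rearrangement in horizontal planes, $Y=-(R/r)\partial_r\eta\ge0$. Differentiating the equation for $\eta$ gives

$$
(-\nabla_5^2+3\rho-s)Y=\eta,\qquad\nabla_5^2=\partial_r^2+\frac3r\partial_r+\partial_z^2 .
$$

Near $s=-1$ the potential is bounded and $\eta\ge c$. Comparison with a small paraboloid gives $Y\ge c_1\eta$ on $s=-1$, for some small $c_1>0$. For $s\le-1$,

$$
(-\nabla_5^2+3\rho-s+2c_1/R)(Y-c_1\eta)=\eta\,(1-2c_1\rho-2c_1^2/R)\ge0 .
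$$

The maximum principle gives $Y\ge c_1\eta$ there. Since $Y=\partial_s\eta$ at fixed $z$, this is the required exponential decay.

The second step is Eq. (19). We replace it by the statement that, for every $\tau>0$,

$$
\int\sigma\frac rR|n_\lambda|^{3/2}dA\le\frac23\Big(\frac{1+\tau}2P+\frac{C_\tau}R\int\sigma|n_\lambda|\,dA\Big)^{3/2}. \tag{D1}
$$

We prove it by Aubin's localization method [24]. Cover the boundary of the ellipse $\sigma>0$ by patches whose size is a small fixed fraction of $R$. On each, $\sigma$ is nearly $|\nabla s|$ times the distance to the boundary. Equation (18) then applies, with its constant multiplied by nearly $(r/R)|\nabla s|^{-1/2}$. This factor is at most 1, because $r/R\le\min(1,|\nabla s|)$.

Cover the rest by patches of diameter $d$, a still smaller fixed fraction of $R$. There the planar inequality $\|f\|_2\le C\|\nabla f\|_1$ and Hölder's inequality give the constant $C(d/\sigma)^{1/2}$, which is as small as we wish. Summing over a partition of unity with the triangle inequality in $L^{3/2}$ proves Eq. (D1).

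The same argument without the factor $r/R$ gives $I\le CP^{3/2}$. We then use Eq. (20) both with and without the weight $r/R$, and recover Eqs. (22) and (23), the latter with the additional error $C\tau+C_\tau b/R$. Since $\tau$ is arbitrary, the argument of Sec. IV B gives Eq. (1) for every aspect ratio.
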